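# Game Connectivity Beyond the Uniform Prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnston, Savery, Scott and Tarbush showed that a simple adaptive dynamic finds a pure Nash equilibrium in almost every many-player game that has one. Their 'almost every' refers to the uniform distribution, which gives almost no weight to structured games. We prove that the conclusion does not depend on this choice. Fix a number $k\ge3$ of actions. Take any prior under which preferences are independent across players, the names of players and actions are irrelevant, and no small set of opponents nearly determines anyone's best response. Then a pure Nash equilibrium exists with probability bounded away from zero. Given that one exists, with probability close to one the rule 'stay if best-responding, otherwise randomise' converges to an equilibrium from every initial profile. Best responses may otherwise be arbitrary, so the result covers bounded-degree graphical games and polymatrix games as well as uniformly random ones. The proofs use the analysis of functions on product spaces.

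## 1 Introduction

Can players who know only their own preferences, and remember only the last period of play, find a pure Nash equilibrium? Hart and Mas-Colell (2006) proved that no such *simple* dynamic succeeds in every generic game that has one. Johnston, Savery, Scott and Tarbush (2023), henceforth JSST, showed that the obstruction is atypical: a simple dynamic succeeds in all but an exponentially small fraction of these games when there are many players.

The first caveat that JSST attach to their result concerns the meaning of 'typical'. They give all games equal weight. In a game drawn in this way, a change of action by one player redraws the best response of every other player, and their proof relies on that independence. Games with local, pairwise or aggregate interactions do not behave like this. It is therefore natural to ask whether their message is about typical games or only about one distribution.

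We show that it holds for every prior satisfying three broad conditions. The argument has three parts.

**(i)** We consider priors with independent players that are invariant under renaming players and actions. Equivalently, an adversary chooses any distribution of preferences, and each player receives an independent sample with the labels shuffled. We also require that the actions of a bounded number of opponents never nearly determine a player's best response.

**(ii)** We study the graph of moves in which best-responding players stay still. These are exactly the moves available to a simple dynamic that never leaves an equilibrium. With at least three actions, we show that this graph typically has no traps other than equilibria (Theorem 1). We also find a sharp sufficient condition for every non-equilibrium profile to reach every profile (Theorem 2).

**(iii)** We deduce the following (Theorem 3).

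> *A single simple dynamic, which does not depend on the prior, converges to a pure Nash equilibrium in all but a small proportion of the games that have one, under every such prior.*

**Roadmap.** Sections 2 and 3 contain definitions. Section 4 states the main results, Section 5 applies them to dynamics, and Section 6 discusses their limits. The proofs are in Appendices A–G.

## 2 Games and priors

There are $n$ players, each with action set $[k]$ and a preference relation on the set $[k]^n$ of *profiles*. A *line* in direction $i$ is a set of $k$ profiles that differ only in coordinate $i$. A game is *generic* if no player $i$ is indifferent between two profiles on a line in direction $i$. We write $\mathcal G(n,k)$ for the set of generic games.

Let $f_i(x)$ be the unique best response of player $i$ at $x$. It does not depend on $x_i$. Player $i$ is *dissatisfied* at $x$ if $f_i(x)\ne x_i$, and $U(x)$ is the set of dissatisfied players. An *equilibrium* always means a pure Nash equilibrium, that is, a profile with $U(x)=\emptyset$.

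A *prior* is a probability distribution on $\mathcal G(n,k)$.

**Definition 1.** A prior is *impartial* if the players' preference relations are independent, and the prior is unchanged by permuting the players or by permuting the actions of any one player.

**Definition 2.** A game is *$(r,\alpha)$-diffuse* if, for every player $i$ and every way of fixing the actions of at most $r$ opponents, no action is $i$'s best response at more than a fraction $1-\alpha$ of the remaining profiles. A prior is $(r,\alpha)$-diffuse if it is supported on such games.

A diffuse game necessarily has $n>r$. We allow an opponent to affect a player's best response at every profile, as happens when that response is a sum modulo $k$.

## 3 Notions of game connectivity

A *satisficing step* from $x$ leads to any profile that agrees with $x$ outside $U(x)$. It is a *best-response step* if every player $i$ who moves switches to $f_i(x)$. In either case several players may move at once. The satisficing steps form the *satisficing graph*, and 'reach' refers to this graph unless stated otherwise.

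**Definition 3** (Yongacoglu et al., 2024)**.** A game is *generalised weakly acyclic* if every profile can reach an equilibrium.

**Definition 4.** A game is *fully connected* if it has an equilibrium and every profile that is not an equilibrium can reach every profile.

The first notion captures the obstruction of Hart and Mas-Colell exactly. They observed that if a simple dynamic never leaves an equilibrium of any generic game, then best-responding players must stay still, since they cannot rule out being at an equilibrium. Such a dynamic makes only satisficing steps, so it can converge from every profile only in generalised weakly acyclic games. One such dynamic converges in all of these games (Section 5).

## 4 Main results

**Theorem 1.** *For all $k\ge3$ and $\alpha,\varepsilon>0$ there is $r$ such that, for every $n$ and every impartial $(r,\alpha)$-diffuse prior on $\mathcal G(n,k)$,*
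$$\mathbb P(\text{the game is generalised weakly acyclic}\mid\text{it has an equilibrium})\ge1-\varepsilon .$$

The constant $r$ does not depend on $n$. The event on which we condition is not rare.

**Proposition 1.** *For all $k\ge3$ and $\alpha>0$ there are $r$ and $c>0$ such that an equilibrium exists with probability at least $c$ under every impartial $(r,\alpha)$-diffuse prior on $\mathcal G(n,k)$.*

The *pivot probability* of an impartial prior is the probability that $f_i$ is non-constant on a given line in a direction $j\ne i$.

**Theorem 2.** *For all $k\ge3$ and $\alpha,\varepsilon,\theta>0$ there is $r$ such that, for every impartial $(r,\alpha)$-diffuse prior on $\mathcal G(n,k)$ with pivot probability at least $(1+\theta)(\log n)/n$,*
$$\mathbb P(\text{the game is fully connected}\mid\text{it has an equilibrium})\ge1-\varepsilon .$$

### 4.1 Examples and tightness

As $n\to\infty$, it suffices that each player satisfies Definition 2 with probability $1-o(1/n)$. Conditioning on this preserves impartiality and changes probabilities by $o(1)$. The results therefore apply to the uniform prior, and also to the following.

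* **Graphical and aggregative games.** Each player observes $K$ randomly chosen opponents and responds by a fixed rule, with labels shuffled independently for each player. Any diffuse rule is allowed. Examples are the sum modulo $k$ for $K>r$, and plurality for large $K$. Thus $K$ may be anything from a large constant to $n-1$.
* **Polymatrix games.** Player $i$ has payoff $\sum_{j\ne i}G_{ij}(x_i,x_j)$, where the $G_{ij}$ are independent standard Gaussian matrices with their row means subtracted. By the central limit theorem, each action is best at a fraction $1/k+o(1)$ of profiles after boundedly many opponents are fixed.

Diffuseness cannot simply be dropped. Give each player uniformly random preferences with probability $3/n$, and otherwise uniformly random preferences having a dominant action. With probability bounded away from zero, exactly three players are of the first kind and, once the others settle, they face a game that has an equilibrium but is not generalised weakly acyclic. Such games exist for every $k\ge3$ (Hart and Mas-Colell, 2006; Jaggard et al., 2014).

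In Theorem 2, the factor $1+\theta$ cannot be replaced by $1-\theta$. Use the sum modulo $k$ with $K=\lceil(1-\theta)\log n\rceil$, so that the pivot probability is $K/(n-1)$. With high probability some player $j$ is observed by nobody. Play then cannot leave the line in direction $j$ through an equilibrium.

### 4.2 Relationship to earlier work

For the uniform prior, JSST show that typically every non-equilibrium profile reaches every equilibrium by best responses of one player at a time. This strengthens a two-action result of Amiet et al. (2021), and Johnston et al. (2026) treat many actions. The connectivity that JSST obtain uses a narrower class of moves than ours, and their error is exponentially small, so our theorems do not contain theirs. What we add is that the consequence for simple dynamics survives the replacement of the prior.

The probability that an equilibrium exists is studied by Rinott and Scarsini (2000) for payoffs independent across profiles, and by Daskalakis et al. (2011) for graphical games with random payoff tables. Assigning randomly relabelled rules to the nodes of a network goes back to Kauffman (1969).

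### 4.3 Proof approach and intuition

We have no independence between the values of a single best-response function. We use only independence between players, together with estimates for the probability that a best response is constant on a given set of profiles.

**Profiles with many dissatisfied players.** A best response is unlikely to be constant on any exponentially large set. It follows that almost all profiles lie in strongly connected components of density at least $e^{-\eta n}$, with $\eta$ small. A component of density $e^{-m}$ has on average at least of order $m$ incomplete lines through each of its profiles. Each such line forces some player's best response to be constant on a comparably dense set, which has probability only about $(m/n)^2$. The expected number of incomplete lines is thus about $m^2/n$, far fewer than $m$. An induction on scales turns this mismatch into a single giant component.

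**Profiles with few dissatisfied players.** Here we prove a dichotomy. Either small groups of movers upset so many players that a union bound rules out traps, or individual movers upset others at a steady rate. In the second case dissatisfaction spreads like a supercritical epidemic.

## 5 Implications for adaptive dynamics in games

A dynamic is *simple* if each player's next action is drawn from a distribution depending only on their own preferences and the current profile. It *converges* in a game if, from every initial profile, play almost surely reaches an equilibrium and stays there. We consider two simple dynamics.

* In the *canonical dynamic* (Hart and Mas-Colell, 2006; so named by Jaggard et al., 2014), dissatisfied players choose uniformly random actions and the others stay.
* For *best response with restarts*, fix a prime $\ell\in[\sqrt n,2\sqrt n]$. If $\ell$ divides $\sum_i x_i$, every player chooses a uniformly random action. Otherwise each player independently best-responds with probability $1/2$ and stays with probability $1/2$.

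**Theorem 3.** *For all $k\ge2$ and $\alpha,\varepsilon>0$ there is $r$ such that the following hold under every impartial $(r,\alpha)$-diffuse prior on $\mathcal G(n,k)$.*

*(a) If $k\ge3$ then, given that the game has an equilibrium, the canonical dynamic converges with probability at least $1-\varepsilon$.*

*(b) The probability that the game has an equilibrium and best response with restarts fails to converge is at most $\varepsilon$.*

Part (a) follows from Theorem 1, because a finite Markov chain is almost surely absorbed if every state can reach an absorbing state. The same argument covers best response with inertia when dissatisfied players have any positive chance of choosing each action by mistake. Part (b) is proved in Appendix A.

## 6 Discussion

The rarity of the Hart–Mas-Colell obstruction does not come from the lack of structure in uniformly random games. It follows from independence between players, indifference to labels, and the absence of small controlling groups.

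Our results have limits. We do not prove that best responses alone suffice under every such prior. For $k=2$ we obtain only Theorem 3(b), because our construction of the giant component uses an action that is neither the current one nor the best response. We keep $k$ fixed, give no useful bound on $r$, and say nothing about convergence time. Finally, impartiality excludes correlated preferences and fixed interaction networks.

---

## Appendix A. Connectivity of the satisficing graph

Throughout the appendices, $k$ and $\alpha$ are fixed and the prior is impartial and $(r,\alpha)$-diffuse. Positive constants $c,C$ depend only on $k$ and $\alpha$ and may change from line to line. Since $n>r$, we may assume that $n$ is large. All $o(1)$ terms are uniform over priors.

**Theorem 4.** *Let $k\ge3$ and $\delta\in(0,1)$. If $r$ is large enough, then with probability $1-o(1)$ some strongly connected component of the satisficing graph omits fewer than $2^{\delta n}$ profiles, and every $x$ with $|U(x)|\ge\delta n$ can reach every profile.*

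**Theorem 5.** *Let $k\ge2$ and $\varepsilon,\theta>0$. There is $\delta>0$ such that the following hold if $r$ is large enough.*

*(a) With probability at least $1-\varepsilon$, every profile can reach, by best-response steps, an equilibrium or a profile $x$ with $|U(x)|\ge\delta n$.*

*(b) If the pivot probability is at least $(1+\theta)(\log n)/n$, then with probability at least $1-\varepsilon$ every non-equilibrium profile can reach a profile $x$ with $|U(x)|\ge\delta n$.*

*Proof of Theorems 1 and 2.* Let $c$ be given by Proposition 1. Apply Theorem 5 with error $c\varepsilon/2$, and then Theorem 4 with the resulting $\delta$. Outside an event of probability $c\varepsilon$, each profile can reach an equilibrium or can reach every profile. Under the hypothesis of Theorem 2, the latter holds for each non-equilibrium profile. Now condition on the existence of an equilibrium. ∎

*Proof of Theorem 3(b).* The coordinate sum of a uniform profile is unimodal with atoms $O(n^{-1/2})$, so restarts occur at a fraction $O(n^{-1/2})$ of profiles. Each profile is an equilibrium with probability $k^{-n}$. Hence, with probability $1-o(1)$, every equilibrium is absorbing.

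If $|U(x)|\ge\delta n$, then at least $\delta n/(2k)\ge\ell$ players share the same non-zero value of $f_i(x)-x_i$. This value is invertible modulo $\ell$, so some best-response step leads to a restart. By Theorem 5(a), every profile can then reach an equilibrium under the dynamic, if one exists. ∎

## Appendix B. Preliminaries

Put $N=n-1$. The functions $f_i$ are independent copies of a random function $f:[k]^N\to[k]$. Its law is invariant under permuting the coordinates, the symbols in any one coordinate, or the values. For $S\subseteq[k]^N$, let
$$q(S)=\mathbb P(f\text{ is non-constant on }S).$$
Let $p(t)=q(\{z,z'\})$ for $z,z'$ at Hamming distance $t$. These probabilities are unchanged if we condition on the value of $f$ at one point.

At a fixed profile the values $f_i(x)$ are independent and uniform. Therefore
$$\mathbb E\,\#\{x:|U(x)|=u\}=\binom nu(k-1)^u,\qquad \mathbb E\,\#\{x:|U(x)|\le u\}\le(ekn/u)^u. \tag{1}$$

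**Entropy.** The *deficiency* of a non-empty set $S\subseteq[k]^m$ is $\operatorname{def}(S)=m-\log_k|S|$. For $X$ uniform on $S$, the chain rule gives $\log|S|\ge\sum_jH(X_j\mid X_{-j})$. Hence
$$\operatorname{def}(S)\le\mathbb E\,\#\{\text{lines through }X\text{ not contained in }S\}. \tag{2}$$

The same inequality gives the following.

**Observation 1.** *If $k\ge3$, then for every profile $x$ and set $U$ of players, at least $2^{|U|}$ profiles can reach $x$ by moves of players in $U$.*

Indeed, take such a profile $z$ and any $j\in U$. Replacing $z_j$ by an action outside $\{z_j,f_j(z)\}$ gives another such profile. Each term with $j\in U$ in the entropy bound is therefore at least $\log2$.

**Orthogonal decomposition.** For a function $F$ on a finite product probability space, write $F=\sum_BF_B$ for its Efron–Stein decomposition, with $F_j=F_{\{j\}}$. Put $W_d(F)=\sum_{|B|=d}\|F_B\|_2^2$ and $L_jF=F-\mathbb E_jF$, where $\mathbb E_j$ averages over coordinate $j$. If all atoms of each factor have mass at least $\beta$ and $g$ has degree at most $d$, then hypercontractivity (O'Donnell, 2014, Chapter 10) gives
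$$\|g\|_s\le(s/\beta)^{d/2}\|g\|_2\qquad(s\ge2). \tag{3}$$

**Random relabelling.** Let $\chi(a,b)$ equal $1$ if $a=b$ and $-1/(k-1)$ otherwise. For mean-zero functions $g,g'$ on $[k]$ and a uniform permutation $\pi$, we have $\mathbb E\,g(\pi a)g'(\pi b)=\chi(a,b)\langle g,g'\rangle$. So, if $\pi$ permutes the symbols independently in each coordinate,
$$\mathbb E\,F(\pi z)F(\pi z')=\sum_B\|F_B\|_2^2\prod_{j\in B}\chi(z_j,z'_j). \tag{4}$$
Let $K_d(z,z')$ be the average of this product over $|B|=d$. If $\sigma$ also permutes the coordinates uniformly, then
$$\mathbb E\,F(\sigma z)F(\sigma z')=\sum_dW_d(F)K_d(z,z'). \tag{5}$$
Put $D_d=\binom Nd(k-1)^d$. Since $(k-1)\chi$ is the kernel of the projection onto mean-zero functions, every function $\varphi$ satisfies
$$\mathbb E\langle F\circ\sigma,\varphi\rangle^2=\sum_dW_d(F)\frac{W_d(\varphi)}{D_d},\qquad \frac{W_d(\varphi)}{D_d}=\mathbb E_{z,z'}\,\varphi(z)\varphi(z')K_d(z,z'). \tag{6}$$
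For $k\ge3$, Maclaurin's inequality gives
$$|K_d(z,z')|\le\big(1-\operatorname{dist}(z,z')/(2N)\big)^d. \tag{7}$$

We need a variant of the junta theorem of Friedgut (1998), proved by his argument.

**Lemma 1.** *Let $h$ be a function on a finite product space whose factors have atoms of mass at least $\beta$. Suppose that $L_jh=u_j+v_j$, where $\sum_j\|u_j\|_2^2\le\zeta$, $|v_j|\le1$ and $\sum_j\|v_j\|_1\le A$. Then there is a set $J$, of size bounded in terms of $\beta,\zeta,A$, such that $\|h-\mathbb E[h\mid x_J]\|_2^2\le4\zeta$.*

*Proof.* Take an integer $D\ge(2\zeta+2A)/\zeta$. The weight of $h$ above degree $D$ is at most $D^{-1}\sum_j\|L_jh\|_2^2\le\zeta$. The dual of (3) with $s=4$ gives
$$\|v_j^{\le D}\|_2^2\le(4/\beta)^D\|v_j\|_{4/3}^2\le(4/\beta)^D\|v_j\|_1^{3/2}.$$
Let $J=\{j:\|v_j\|_1\ge\tau\}$, so that $|J|\le A/\tau$. Then
$$\sum_{B\not\subseteq J,\ |B|\le D}\|h_B\|_2^2\le\sum_{j\notin J}\|(L_jh)^{\le D}\|_2^2\le2\zeta+2(4/\beta)^D\tau^{1/2}A.$$
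This is at most $3\zeta$ for small $\tau$. ∎

## Appendix C. Proof of Theorem 4: best responses vary on large sets

In Appendices C and D we assume that $k\ge3$.

A *box* is a product $Y=\prod_jY_j$ of singletons and pairs. Write $F(Y)$ for the mean of $F$ on $Y$. In a *$t$-random box*, each $Y_j$ is independently a uniform pair with probability $t$ and a uniform singleton otherwise.

The next lemma is a version of the 'It Ain't Over Till It's Over' theorem of Mossel, O'Donnell and Oleszkiewicz (2010). Related results without an assumption of low influences are due to Hązła et al. (2018) and Mossel (2020). We give a direct proof, choosing a parameter at which a derivative is small as in Dinur and Friedgut (2009).

**Lemma 2.** *For all $\eta\in(0,1/2]$ and $\kappa>0$ there are integers $Q\ge2$ and $r$ with the following property. If $F:[k]^N\to\{0,1\}$ has mean at least $\alpha$ whenever at most $r$ coordinates are fixed, then an $\eta$-random box satisfies $\mathbb E\,F(Y)^{1/Q}\ge1-\kappa$.*

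*Proof.* We first claim that, for $s,s'\in[0,1]$ and $\Delta=|s-s'|$,
$$\Big(\frac{s^Q+s'^Q}2\Big)^{1/Q}-\frac{s+s'}2\ge\frac1{32}\min(\Delta,Q\Delta^2). \tag{8}$$
We may assume that $m=(s+s')/2>0$. Put $y=\Delta/(2m)$. If $Qy\ge2$, the power mean is at least $m(1+y)2^{-1/Q}\ge m+0.3my$. If $Qy<2$, it is at least $m(1+Q^2y^2/4)^{1/Q}\ge m(1+Qy^2/8)$. Both bounds imply (8).

Let $h(Y)=F(Y)^{1/Q}$, and let $\Phi(t)\in[0,1]$ be its mean for a $t$-random box. Let $\Delta_j$ be the range of $h$ as $Y_j$ runs over the singletons. The value of $h$ at $Y_j=\{a,b\}$ is the power mean of its values at $\{a\}$ and $\{b\}$. Thus $|L_jh|\le\Delta_j$, and differentiation and (8) give
$$\Phi'(t)\ge c\sum_j\mathbb E\min(\Delta_j,Q\Delta_j^2)\ge0 .$$
Fix $t\in[\eta/2,\eta]$ with $\Phi'(t)\le2/\eta$. Split $L_jh=u_j+v_j$ according to whether $\Delta_j\le1/Q$ or not. Lemma 1 applies with $\zeta=C/(\eta Q)$, $A=C/\eta$ and $\beta=\eta/k^2$. It gives $g=\mathbb E[h\mid Y_J]$ with $\|h-g\|_2^2\le C/(\eta Q)$. Let $r$ be the resulting bound on $|J|$.

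Given $Y_J$, the mean of $F(Y)$ is at least $\alpha$, so $F(Y)\ge\alpha/2$ with conditional probability at least $\alpha/2$. Restricting to this event gives
$$\frac\alpha2\,\mathbb E(1-g)^2\le2\big(1-(\alpha/2)^{1/Q}\big)^2+\frac{C}{\eta Q}.$$
For large $Q$ we obtain $\Phi(\eta)\ge\Phi(t)=\mathbb Eg\ge1-\kappa$. ∎

**Lemma 3.** *For all $\gamma,\kappa>0$, if $r$ is large enough then $q(S)\ge1-\kappa$ for every $S\subseteq[k]^N$ with $|S|\ge e^{\gamma N}$.*

*Proof.* Let $F=\mathbf 1[f\ne1]$. By symmetry, and since $\kappa$ is arbitrary, it suffices to show that $F$ vanishes on $S$ with probability at most $3\kappa$. Choose $\beta\in(0,1/2)$ so that Hamming balls of radius $2\beta N$ have size at most $e^{\gamma N/4}$. Take $Q$ from Lemma 2 with $\eta=\beta/2$. Then take $D$ large and $\zeta$ small.

*Step 1: a nearly product measure on $S$.* We use the pinning argument of Montanari (2008) and Raghavendra and Tan (2012). Let $z$ be uniform on $S$, and let $j_1,j_2,\dots$ be a random ordering of the coordinates. Let $H_t$ be the average of $H(z_{j_{t+1}}\mid z_{j_1},\dots,z_{j_t})$ over orderings. This is non-increasing in $t$. So, for any integer $T$, some $t\le TD$ satisfies $H_t-H_{t+D}\le(\log k)/T$.

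Let $\mu$ be the law of $z$ given $j_1,\dots,j_t$ and its values there. Let $\nu$ be the product of the marginals of $\mu$. The expected relative entropy between their marginals on $\{j_{t+1},\dots,j_{t+D}\}$ is
$$DH_t-\sum_{s=0}^{D-1}H_{t+s}\le D(\log k)/T.$$
A uniform $D$-set meets $\{j_1,\dots,j_t\}$ with probability $o(1)$. Also, the support of $\mu$ has size at least $|S|/(2k^t)$ with probability at least $1/2$. Take $T$ large. By the inequalities of Pinsker and Markov, we can fix an outcome in which $\mu$ is uniform on at least $e^{\gamma N/2}$ points of $S$ and
$$\operatorname*{avg}_{|B|=d}\|\mu_B-\nu_B\|_1^2\le\zeta \tag{9}$$
for $d=D$, and hence for all $d\le D$.

*Step 2: comparison.* Two independent samples from $\mu$ are at distance at least $2\beta N$ with probability $1-o(1)$. Two samples from $\nu$ have the same expected distance, so by Hoeffding's inequality they are at distance at least $\beta N$ with probability $1-o(1)$.

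Apply (6) to the density of $\mu-\nu$. For $d\le D$, use (9). For $d>D$, use $W_d(\varphi-\varphi')\le2W_d(\varphi)+2W_d(\varphi')$ and (7). Since $\sum_dW_d(F)\le1$, we get
$$\mathbb E(\mu(F)-\nu(F))^2\le\zeta+4(1-\beta/2)^D+o(1)\le\kappa^{2Q}. \tag{10}$$

*Step 3: boxes.* Independently draw $z,z'\sim\nu$ and $\ell\sim\operatorname{Bin}(N,\beta/2)$. With probability $1-o(1)$ we can select $\ell$ coordinates where $z$ and $z'$ differ; otherwise select none. Put $Y_j=\{z_j,z_j'\}$ on the selected coordinates. Elsewhere let $Y_j$ be $\{z_j\}$ or $\{z'_j\}$ according to independent fair coins.

A uniform point of $Y$ has law $\nu$, so $\nu(F)=\mathbb E_YF(Y)$. By invariance, the mean of $F(Y)^{1/Q}$ over $f$ depends only on the number of pairs in $Y$. Jensen's inequality and Lemma 2 therefore give $\mathbb E\,\nu(F)^{1/Q}\ge1-\kappa-o(1)$. Finally, by (10),
$$\mathbb P(\mu(F)>0)\ge\mathbb E\,\mu(F)^{1/Q}\ge\mathbb E\,\nu(F)^{1/Q}-\mathbb E|\mu(F)-\nu(F)|^{1/Q}\ge1-3\kappa.\qquad∎$$

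For dense sets we need a quantitative bound. The exponent $2$ reflects the fact that one coordinate cannot force the value of $f$.

**Lemma 4.** *Let $r\ge1$ and $m\ge1$. If $S\subseteq[k]^N$ has $\operatorname{def}(S)\le m$, then $1-q(S)\le C(m/n)^2$.*

*Proof.* Let $\varphi$ be the density of the uniform measure on $S$. After adjusting constants, we may assume that $\varphi\le e^m$, where $m$ is an integer with $2\le m\le N/(2ek)$.

For $1\le d\le m$, Hölder's inequality and (3) with $s=2m/d$ give
$$W_d(\varphi)=\langle\varphi,\varphi^{=d}\rangle\le e^{m/s}(sk)^{d/2}W_d(\varphi)^{1/2}.$$
Hence $W_d(\varphi)\le(2ekm/d)^d$, while $D_d\ge(N/d)^d$. For $d>m$ we have $W_d(\varphi)\le e^m$, while log-concavity gives $D_d\ge\min((N/m)^m,2^N)$. Consequently
$$W_1(\varphi)\le Cm,\qquad W_d(\varphi)/D_d\le C(m/N)^2\quad(d\ge2). \tag{11}$$

Fix an outcome $F$ of $\mathbf 1[f\ne1]$. It suffices to bound the probability that $F\circ\sigma$ vanishes on $S$, where $(\sigma z)_j=\pi_j(z_{\tau(j)})$ is a uniform relabelling. Write
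$$\langle F\circ\sigma,\varphi\rangle=\mathbb EF+\sum_jX_j+R,\qquad X_j=\langle F_j\circ\pi_j,\varphi_{\tau(j)}\rangle ,$$
where $R$ collects the degrees $d\ge2$. By (6) and (11), $\mathbb ER^2\le C(m/N)^2$.

Given $\tau$, the $X_j$ are independent and centred, with $X_j^2\le v_j:=\|F_j\|_2^2\|\varphi_{\tau(j)}\|_2^2$. Let $j^*$ maximise $v_j$, and put $X=\sum_{j\ne j^*}X_j$. Then
$$\mathbb E[X^4\mid\tau]\le3\Big(\sum_{j\ne j^*}v_j\Big)^2\le3\sum_{j\ne j'}v_jv_{j'}.$$
Averaging over $\tau$ gives $\mathbb EX^4\le3W_1(\varphi)^2/(N(N-1))\le C(m/N)^2$.

Now $\mathbb EF+X_{j^*}$ is an average of means of $F$ with one coordinate fixed, so it is at least $\alpha$. If $F\circ\sigma$ vanishes on $S$, then $|X|\ge\alpha/2$ or $|R|\ge\alpha/2$. Markov's inequality completes the proof. ∎

## Appendix D. Proof of Theorem 4: merging the components

For $I\subseteq[n]$, an *$I$-class* is a strongly connected component of the graph of satisficing steps in which the players of $I$ do not move. The $I$-classes depend only on $(f_j)_{j\notin I}$. For a profile $y$, define:

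* $m_I(y)$, the deficiency of its $I$-class as a subset of $[k]^{[n]\setminus I}$;
* $b_I(y)$, the number of directions outside $I$ in which the line through $y$ is not contained in that class.

By (2), in a class of deficiency greater than $2t$, at least a fraction $t/n$ of the profiles have $b_I>t$.

Let $\eta>0$ be small in terms of $k,\alpha,\delta$, and let $t_0$ be the power of $4$ in $[\eta n,4\eta n)$. Call $x$ *slow* if $|U(x)|<3t_0$, and let $Z_0$ count the slow profiles. By (1) we may assume that $\mathbb EZ_0\le2^{\delta n/2}$.

**Lemma 5.** *Suppose that $r$ is large enough, and fix $I$ with $|I|\le t_0$. With probability at least $1-k^{-n}$, at most $knZ_0/\eta$ profiles $y$ have $m_I(y)>2t_0$.*

*Proof.* Partition $[n]\setminus I$ into at most $2/\eta$ groups of size at most $t_0$. Fix a profile $y$ and a group $A$, and condition on $(f_j)_{j\notin A}$. Call $i\in A$ *eligible* if every profile on the line through $y$ in direction $i$ has at least $t_0$ dissatisfied players outside $A\cup I$.

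Let $i$ be eligible, and let $x,x'$ be distinct profiles on this line. Put $U=U(x)\setminus(A\cup I)$, and let $S$ be the set of profiles that can reach $x'$ by moves of players in $U$. The conditioning determines $S$, and $|S|\ge2^{t_0}$ by Observation 1.

Suppose that $f_i$ is non-constant on $S$. Choose $z'\in S$ with $f_i(z')\ne x_i$, and obtain $z$ from $z'$ by resetting coordinate $i$ to $x_i$. Then $x\to z$ is a satisficing step, since the two profiles differ only on $U$. So is $z\to z'$, since $i$ is dissatisfied at $z$. Hence $x$ reaches $x'$ without moving $I$.

By Lemma 3, the probability that $f_i$ is constant on one of these at most $k^2$ sets is at most $k^2\kappa$, where $\kappa$ is as small as we wish. These failures are conditionally independent over the eligible $i\in A$. The probability of at least $\eta^2n/2$ failures is therefore at most $2^n(k^2\kappa)^{\eta^2n/2}$.

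Take $\kappa$ small and sum over $y$ and $A$. With probability at least $1-k^{-n}$, every $y$ at distance more than one from all slow profiles has $b_I(y)\le\eta n\le t_0$. At most $knZ_0$ profiles then have $b_I>t_0$. They make up at least a fraction $\eta$ of each class of deficiency greater than $2t_0$. ∎

Now let $y$ be a uniform profile, independent of the game, and put
$$\Pi(t)=\max_{|I|\le t}\mathbb P(m_I(y)>2t).$$

**Lemma 6.** *If $\eta$ is small enough and $r$ is large enough, then $\Pi(t)\le(t/n)^{t/2}$ for $t=4,16,\dots,t_0$. Moreover, $\mathbb E\,m_\emptyset(y)\le C(\log n)^2/n$.*

*Proof.* Lemma 5 gives
$$\Pi(t_0)\le k^{-n}(1+kn2^{\delta n/2}/\eta)\le2^{-n}\le(t_0/n)^{t_0/2}.$$
We proceed downwards. Let $t\in\{1,4,\dots,t_0/4\}$, assume the bound for $4t$, and fix $I$ with $|I|\le t$.

Fix a $t$-set $J$ disjoint from $I$, and put $I'=I\cup J$. For $i\in J$, consider the $I'$-classes of the $k$ profiles on the line through $y$ in direction $i$. Regard them as subsets of $[k]^{[n]\setminus I'}$, and let $S_i$ be their intersection. We evaluate $f_i$ on $S_i$ with the coordinates in $I'\setminus\{i\}$ fixed as in $y$.

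If $f_i$ is non-constant on $S_i$, then each of the $k$ classes contains a point of $S_i$ at which $i$ is dissatisfied. From there $i$ can move into any of the other classes. The whole line therefore lies in one $I$-class.

We next show that $S_i$ is usually dense. Except with probability $k\Pi(4t)$, all $k$ classes have deficiency at most $8t$. Given the game and $y_{I'}$, there are at most $k^{8kt}$ intersections of classes this large. The probability that $y$ falls in one having density below $k^{-8kt}(t/n)^{2t}$ is at most $(t/n)^{2t}$. So, outside an event of probability
$$t\big(k(4t/n)^{2t}+(t/n)^{2t}\big),$$
every $S_i$ with $i\in J$ has deficiency at most $Ct\log(n/t)$ as a subset of the domain of $f_i$.

The sets $S_i$ are determined by $y$ and $(f_j)_{j\notin I'}$. We may therefore apply Lemma 4 independently to the players of $J$. The probability that all $t$ lines leave the $I$-class of $y$ is at most $\big(C(t/n)^2\log^2(n/t)\big)^t$. Summing over $J$ gives
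$$\mathbb E\binom{b_I(y)}t\le\Big(C\,\frac tn\log^2\frac nt\Big)^t. \tag{12}$$
Here $C$ does not depend on $\eta$. Since $t/n\le\eta$, the right side is at most $(t/n)^{3t/4}$ when $\eta$ is small. For $t\ge4$ we conclude that
$$\mathbb P(m_I(y)>2t)\le\frac nt\,\mathbb P(b_I(y)>t)\le(t/n)^{t/2}.$$
For $t=1$ and $I=\emptyset$, (2) and (12) give the final assertion. ∎

*Proof of Theorem 4.* Take $I=\emptyset$. A class with deficiency in $(2t,8t]$ has density at least $k^{-8t}$, so one exists with probability at most $k^{8t}\Pi(t)$. For small $\eta$, the sum of these bounds over $t=4,16,\dots,t_0/4$ is $o(1)$. Similarly, a class with deficiency in $[\log_k2,8]$ exists with probability at most $C\,\mathbb E\,m_\emptyset(y)=o(1)$.

Thus, with probability $1-o(1)$, any class of deficiency at most $2t_0$ contains more than half of all profiles. There is at most one such class. By Lemma 5 and Markov's inequality, with probability $1-o(1)$ the other classes together contain fewer than $2^{\delta n}$ profiles. Call the large class $\Gamma$.

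If $|U(x)|\ge\delta n$, then $x$ can step to at least $k^{\delta n}$ profiles, so it reaches $\Gamma$. By Observation 1, every profile can be reached from at least $2^n$ profiles, and hence from $\Gamma$. ∎

## Appendix E. Proof of Theorem 5: best responses vary on small sets

In Appendices E and F we allow any $k\ge2$.

Let $F:[k]^N\to\{0,1\}$. Let $G$ be its restriction to a uniformly random subcube with $m$ free coordinates, and let $j$ be a uniformly random free coordinate. Write $o_j=\max G_j-\min G_j$, so that $o_j^2/(2k)\le\|G_j\|_2^2\le o_j^2/4$. Define
$$V(m)=\mathbb E\operatorname{Var}G,\qquad\lambda(m)=NV(m)/m,\qquad\omega(m)=\mathbb E\,o_j^4,$$
$$w(m)=\mathbb E\|G_j\|_2^2,\qquad w^-(m)=\mathbb E\big[\|G_j\|_2^2\,\mathbf 1[o_j\le1/2]\big].$$
Then $w\le w^-+\omega$. The law of total variance gives $V(m)-V(m-1)=w(m)$, where $V(0)=0$. Freeing another coordinate averages $G_j$, so $w$ and $\omega$ are non-increasing. Hence $\lambda$ is non-increasing and $Nw(m)\le\lambda(m)$. Also,
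$$\lambda(m-1)-\lambda(m)=\frac{N\,(V(m)-mw(m))}{m(m-1)}. \tag{13}$$

We will use the following inequality, in the spirit of Friedgut, Kalai and Naor (2002):
$$V(m)-mw(m)\ge mw^-(m)/7. \tag{14}$$
To prove it, let $g=\mathbb EG+\sum_jG_j$ and $s=\sum_{j:\,o_j\le1/2}\|G_j\|_2^2\le1/4$. Since $\cos2\pi y\le1-8y^2$ for $|y|\le1/2$, we have $|\mathbb Ee^{2\pi\mathrm iG_j}|^2\le1-16\|G_j\|_2^2$ whenever $o_j\le1/2$. As $G$ takes integer values,
$$\operatorname{Var}G-\sum_j\|G_j\|_2^2=\|G-g\|_2^2\ge\frac{1-\mathbb E\cos2\pi g}{2\pi^2}\ge\frac{1-e^{-8s}}{2\pi^2}\ge\frac s7 .$$
Averaging gives (14).

Unless stated otherwise, these quantities now refer to $F=\mathbf 1[f=1]$, with expectations also over $f$. The next lemma is a qualitative form, for $k$ symbols, of a theorem of Bourgain (2002).

**Lemma 7.** *For every $\Lambda>0$ there is $\delta>0$ such that, if $r$ is large enough, $\lambda(m)\ge\Lambda$ for all $1\le m\le\delta n$.*

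*Proof.* Put $m_0=\lceil\delta n\rceil$ and fix an outcome of $f$. By symmetry and monotonicity, it suffices to show that some $F^a=\mathbf 1[f=a]$ has $\lambda(m_0)\ge k\Lambda$. Suppose not, and fix $a$.

Sum (13) over $m_0<m\le\sqrt\delta N$ and use (14). Some $m$ in this range satisfies
$$Nw^-(m)\le\zeta:=21k\Lambda/\log(1/\delta).$$
It also satisfies $Nw(m)\le k\Lambda$ and $V(m)\le k\Lambda\sqrt\delta$.

Let $h(x)$ be the mean of $F^a$ on the subcube through $x$ with free set $M$, averaged over all $(m-1)$-sets $M$. Then $\|F^a-h\|_2^2\le V(m-1)\le k\Lambda\sqrt\delta$. Moreover, $L_jh(x)$ is the average over $M$ of $\mathbf 1[j\notin M]\,G_j(x_j)$, where $G$ is the restriction through $x$ with free set $M\cup\{j\}$.

Split this average as $u_j+v_j$ according to whether $o_j\le1/2$ or not. Then
$$\sum_j\|u_j\|_2^2\le Nw^-(m)\le\zeta,\qquad|v_j|\le1,\qquad\sum_j\|v_j\|_1\le8kNw(m)\le8k^2\Lambda .$$
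Apply Lemma 1 for each $a$, and let $J$ be the union of the resulting sets. We obtain
$$\sum_a\mathbb E\operatorname{Var}(F^a\mid x_J)\le k(2k\Lambda\sqrt\delta+8\zeta).$$
For small $\delta$ this is less than $\alpha$. But $|J|$ is bounded in terms of $k,\Lambda,\delta$. If $r\ge|J|$, diffuseness gives
$$\sum_a\operatorname{Var}(F^a\mid x_J)=1-\sum_a\mathbb P(f=a\mid x_J)^2\ge\alpha,$$
a contradiction. ∎

**Lemma 8.** *For every $\Lambda\ge1$ there is $\delta_0>0$ such that, if $r$ is large enough, each $1\le m\le\delta_0n$ satisfies at least one of the following.*

*(a) $\lambda(m)\ge(n/m)^{1/20}$.*

*(b) $q(S)\ge\Lambda\ell/n$ for every $\ell\le m$ and every $S\subseteq[k]^N$ on which exactly $\ell$ coordinates are non-constant.*

*Proof.* By Lemma 7, choose $\delta$ so that $\lambda(t)\ge k^2\Lambda$ for $t\le\delta n$. We take $\delta_0$ much smaller than $\delta$.

Suppose first that $N\omega(m)\le k^2\Lambda/2$. For $m<t\le\delta n$ we then have $t\omega(t)\le V(t)/2$. By (14),
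$$7(V(t)-tw(t))\ge tw(t)-V(t)/2,$$
so $V(t)-tw(t)\ge V(t)/16$. Now (13) gives $\lambda(t-1)\ge\lambda(t)(t/(t-1))^{1/16}$. Hence $\lambda(m)\ge(\lfloor\delta n\rfloor/m)^{1/16}$, which implies (a) for small $\delta_0$.

Otherwise $N\omega(\ell)>k^2\Lambda/2$ for all $1\le\ell\le m$. Given $S$, let $G$ be the restriction of $F$ to the $\ell$-dimensional subcube containing it. Then $G$ has the same law as $G\circ\pi$, with $\pi$ as in (4). Given $G$, choose $j$ maximising $o_j$, and choose $z,z'\in S$ with $z_j\ne z_j'$. By (4),
$$\mathbb P_\pi\big(G(\pi z)\ne G(\pi z')\big)=2\sum_B\|G_B\|_2^2\Big(1-\prod_{i\in B}\chi(z_i,z_i')\Big)\ge2\|G_j\|_2^2\ge\frac{o_j^2}k .$$
Since $\sum_io_i^2\le2k\operatorname{Var}G\le k/2$, this is at least $(2/k^2)\sum_io_i^4$. Thus $q(S)\ge2\ell\omega(\ell)/k^2\ge\Lambda\ell/n$. ∎

## Appendix F. Proof of Theorem 5: excluding small traps

**The exploration.** Fix a profile $x$ and put $x^0=x$. Having chosen $x^0,\dots,x^t$, reveal all best responses at these profiles and set
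$$P_t=\{x^0,\dots,x^t\},\qquad M_t=\bigcup_{s\le t}U(x^s),\qquad M_{-1}=\emptyset .$$
If $M_t\ne M_{t-1}$, obtain $x^{t+1}$ from $x^t$ by letting everyone best-respond. Otherwise let $x^{t+1}$ be the first new profile, in a fixed order, that is one best-response step from $P_t$. Stop if there is none.

Only players who have been dissatisfied move, and each moves immediately after first being dissatisfied. So the coordinates that are non-constant on $P_t$ are exactly those of $M_{t-1}$.

We use the threshold construction of Sellke (1983). Condition on $(f_i(x))_i$, and write $U=U(x)$. Let $q_t^i$ be the value of $q$ on $P_t$ with coordinate $i$ deleted. Given the history up to time $t$, the functions $f_i$ remain independent. One that is constant on $P_t$ becomes non-constant on $P_{t+1}$ with probability $(q^i_{t+1}-q^i_t)/(1-q^i_t)$. We can therefore construct the exploration together with independent uniform variables $\xi_i\in[0,1]$ so that
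$$f_i\text{ is non-constant on }P_t\iff\xi_i\le q_t^i. \tag{15}$$

By invariance, $q_t^i$ takes a common value $q_t$ for all $i\notin M_{t-1}$. Every $i\notin M_t$ has $f_i$ constant on $P_t$, and so $\xi_i>q_t$. Put $\Xi(h)=\#\{i\notin U:\xi_i\le h/n\}$. Then
$$q_t\ge h/n\ \Longrightarrow\ \Xi(h)\le|M_t|. \tag{16}$$
If $|U|\le n/2$ and $h\le n$, the Chernoff bound gives
$$\mathbb P(\Xi(h)\le h/4)\le e^{-h/16}. \tag{17}$$

*Proof of Theorem 5(a).* Let $\Lambda\ge48$ be a large integer, and take $\delta_0$ from Lemma 8. For $1\le u<\delta n$, put $L=L(u)=\lceil u\log(n/u)\rceil$. Choose $\delta\le1/(ek)$ so small that, for all such $u$,
$$2L\le\delta_0n,\qquad\Lambda L\le n,\qquad(n/(2L))^{1/20}\ge\Lambda\log(n/u).$$

If (a) fails, there is a set $T$ of non-equilibrium profiles that is closed and strongly connected under best-response steps, with $u=\max_{y\in T}|U(y)|<\delta n$. Choose $x\in T$ attaining the maximum. The exploration from $x$ exhausts $T$, and $|M_t|$ increases by at most $u$ at each step. Let $m$ be its final value. We apply Lemma 8 at scale $2L$ and bound three cases by union bounds over $x$.

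*Case 1: Lemma 8(a) holds.* Then $\lambda(u)\ge\Lambda\log(n/u)$. The function $F$ differs at two independent uniform points of a $u$-dimensional subcube with probability $2V(u)$. So some $t\le u$ has $p(t)\ge2V(u)\ge\Lambda L/n$.

Let the first $t$ players of $U(x)$ best-respond. Given $(f_i(x))_i$, each of the other $n-u$ players outside $U(x)$ becomes dissatisfied independently with probability $p(t)$. At most $u$ do so with probability at most $e^{-\Lambda L/16}$.

*Case 2: Lemma 8(b) holds and $m\ge L$.* Take the first $t$ with $|M_{t-1}|\ge L$. Then $|M_{t-1}|\le2L$ and $|M_t|\le3L$. Lemma 8(b) gives $q_t\ge\Lambda L/n$, so $\Xi(\Lambda L)\le3L$ by (16). By (17), this has conditional probability at most $e^{-\Lambda L/16}$.

By (1), Cases 1 and 2 together have probability at most
$$2\sum_{1\le u<\delta n}(ekn/u)^ue^{-\Lambda L(u)/16}\le2\sum_{1\le u<\delta n}(u/n)^u=o(1).$$

*Case 3: Lemma 8(b) holds and $m<L$.* Write $q_*$ and $q_*^i$ for the final values of $q_t$ and $q_t^i$. Then $q_*\ge\Lambda m/n$.

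Here we use strong connectivity. Each $i\in U$ can leave $x_i$ by a best response and later return to it by a best response. Hence $f_i$ is non-constant on $T$, and $\xi_i\le q_*^i$ by (15).

We claim that $q_*^i\le kq_*$. Split $T$ into slices according to the action of $i$, and delete coordinate $i$ from each. On each slice, $q$ is at most $q_*$. If $i$ can switch from $a$ to $b$ somewhere in $T$, then $i$ can do so alone, so the slices for $a$ and $b$ intersect. By strong connectivity, these intersections link all non-empty slices. A function constant on every slice is therefore constant on their union, which proves the claim.

Put $h=\lfloor nq_*\rfloor\ge\Lambda m$. We have shown that $\Xi(h)\le m\le h/4$, and that $\xi_i\le k(h+1)/n$ for all $i\in U$. For fixed $h$ these events are independent. Since $u\le m$, (1) and (17) bound the probability of Case 3 by
$$\sum_{m\ge1}\sum_{h\ge\Lambda m}e^{-h/16}\sum_{u\le m}\frac{(k^2(h+1))^u}{u!}\le\sum_{m\ge1}(32k^2)^m\sum_{h\ge\Lambda m}e^{-h/16+(h+1)/32}.$$
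This is at most $C\sum_{m\ge1}(32k^2e^{-\Lambda/32})^m$, which is below $\varepsilon/2$ for large $\Lambda$. ∎

*Proof of Theorem 5(b).* Suppose that a non-equilibrium profile reaches an equilibrium $x$. By holding back one mover $j$ in the final step, it also reaches another profile on the line through $x$ in direction $j$, and then the whole line. By the proof of (a), it suffices to show that, with probability $1-o(1)$, every line through an equilibrium can reach a profile with at least $\delta n$ dissatisfied players. The expected number of such pairs $(x,j)$ is $n$.

Fix $(x,j)$ and condition on $x$ being an equilibrium. Let $u$ be the largest number of dissatisfied players at a profile reachable from the line. The number of other players whose best responses vary on the line is binomial with mean at least $(1+\theta-o(1))\log n$. Each is dissatisfied somewhere on the line. By the Chernoff bound, there is $\theta'>0$, depending only on $k$ and $\theta$, such that $u\ge\theta'\log n$ except with probability $n^{-1-\theta/2}$.

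Suppose that $u<\delta n$. The estimate in Case 1 did not use strong connectivity. Outside one event of probability $o(1)$, it rules out Lemma 8(a) at scale $2L(u)$ for all pairs $(x,j)$ at once. So we may assume that Lemma 8(b) holds at this scale.

Run the exploration using satisficing steps, treating $j$ as dissatisfied at $x$ and taking $x^1$ to be another point of the line. Statements (15)–(17) remain valid with $U=\{j\}$. At the first $t$ with $|M_{t-1}|\ge u$, we have $|M_{t-1}|\le2u$ and $|M_t|\le3u$. Hence $\Xi(\Lambda u)\le3u$. The probability that this happens for some $u\in[\theta'\log n,\delta n)$ is at most
$$\sum_{u\ge\theta'\log n}e^{-\Lambda u/16}\le n^{-2}$$
for large $\Lambda$. Summing over $(x,j)$ completes the proof. ∎

## Appendix G. Existence of equilibria

*Proof of Proposition 1.* Let $Z$ count the equilibria. Then $\mathbb EZ=1$, so $\mathbb P(Z>0)\ge1/\mathbb EZ^2$. It suffices to prove that $\mathbb EZ^2\le C$.

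Consider two profiles at distance $t$. A player with the same action in both is satisfied at both with probability $(1-p(t))/k$. For a player with different actions, the probability is $p(t-1)/(k(k-1))$. Hence
$$\mathbb EZ^2\le2+\sum_{t=1}^{n-1}a_t,\qquad a_t=\binom ntp(t-1)^t(1-p(t))^{n-t}.$$

Put $\bar W_d=\sum_a\mathbb E\,W_d(\mathbf 1[f=a])$. These weights sum to $1$, and $\bar W_0\ge1/k$. Writing $K_d(t)$ for the value of $K_d$ at distance $t$, (5) gives $p(t)=\sum_d\bar W_d(1-K_d(t))$.

*Small distances.* The quantity $kV(t)$ is the $\bar W$-weighted probability that a uniform $d$-set meets a given $t$-set. Since $1-(-1/(k-1))^s\in[3/4,3/2]$ for integers $s\ge1$,
$$\tfrac34kV(t)\le p(t)\le\tfrac32kV(t).$$
In particular $p(t)\ge V(t)$ and $p(t-1)\le2p(t)$. Take $\delta\le1/4$ from Lemma 7 with $\Lambda=12$. For $t\le\delta n$ we have $y:=np(t)/t\ge12$, and so $a_t\le(2eye^{-y/2})^t\le2^{-t}$.

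*Approximating $p$.* Put $s_0=1-1/k$ and
$$P(s)=1-\sum_d\bar W_d(1-s/s_0)^d .$$
Let $\delta n/2\le t\le N$, $\rho=1-t/(s_0N)$ and $\vartheta=1-\delta/4$. Then $\rho^d$ is the mean of the product defining $K_d(t)$ when the $d$ coordinates are sampled with replacement.

The number $Y$ of repeats is stochastically dominated by $\operatorname{Bin}(d,d/N)$. Given $Y=0$, the mean product is $K_d(t)$. Given any pattern of repeats, Maclaurin's inequality bounds its absolute value by $\vartheta^{d-Y}$. For $d\le\sqrt N$, it follows that
$$|\rho^d-K_d(t)|\le2\vartheta^d\,\mathbb E\big[2^Y\mathbf 1[Y\ge1]\big]\le8\vartheta^dd^2/N .$$
For larger $d$, both terms have absolute value at most $\vartheta^{\sqrt N}$. Also, $P$ is $C$-Lipschitz on $[\delta/2,1]$. Thus, for $\delta n<t<n$, both $p(t)$ and $p(t-1)$ equal $P(t/n)+O(1/n)$.

In this range $p(t)\ge V(t)\ge c$, so $p(t-1)^t\le Cp(t)^t$. Put $g(s)=P(s)-s$. Stirling's formula and Pinsker's inequality give
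$$a_t\le C\min(t,n-t)^{-1/2}\exp\big(-2n\,g(t/n)^2\big). \tag{18}$$

*The zero of $g$.* The function $g$ is concave on $[0,s_0]$. We have $g(\delta)\ge\delta$ by Lemma 7 and the approximation above, while $g(s_0)=1/k-\bar W_0\le0$. So $g$ has a zero $s_*\in(\delta,s_0]$, and $|g(s)|\ge\delta|s-s_*|$ on $[\delta,s_0]$.

Let $\bar W_{\ge2}=\sum_{d\ge2}\bar W_d$. Since $\bar W_1\le s_0$, we have $\bar W_{\ge2}\ge g(\delta)\ge\delta$. For $s\in(s_0,1]$, the number $\rho=1-s/s_0$ lies in $[-1/2,0)$, so
$$P(s)-P(s_0)\le|\rho|\big(\bar W_1+\bar W_{\ge2}/4\big)\le|\rho|(s_0-3\delta/4).$$
Hence $g(s)\le g(s_0)-\frac34\delta(s-s_0)$. We conclude that $|g(s)|\ge\frac34\delta|s-s_*|$ throughout $[\delta,1]$.

In (18), the terms with $t/n>(1+s_0)/2$ are therefore exponentially small. The remaining terms are at most $Cn^{-1/2}\exp(-c(t-ns_*)^2/n)$, and their sum is bounded. ∎

## References

Amiet, B., Collevecchio, A., Scarsini, M. and Zhong, Z. (2021). Pure Nash equilibria and best-response dynamics in random games. *Mathematics of Operations Research* 46.

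Bourgain, J. (2002). On the distribution of the Fourier spectrum of Boolean functions. *Israel Journal of Mathematics* 131.

Daskalakis, C., Dimakis, A. G. and Mossel, E. (2011). Connectivity and equilibrium in random games. *Annals of Applied Probability* 21.

Dinur, I. and Friedgut, E. (2009). Intersecting families are essentially contained in juntas. *Combinatorics, Probability and Computing* 18.

Friedgut, E. (1998). Boolean functions with low average sensitivity depend on few coordinates. *Combinatorica* 18.

Friedgut, E., Kalai, G. and Naor, A. (2002). Boolean functions whose Fourier transform is concentrated on the first two levels. *Advances in Applied Mathematics* 29.

Hart, S. and Mas-Colell, A. (2006). Stochastic uncoupled dynamics and Nash equilibrium. *Games and Economic Behavior* 57.

Hązła, J., Holenstein, T. and Mossel, E. (2018). Product space models of correlation: between noise stability and additive combinatorics. *Discrete Analysis*; arXiv:1509.06191.

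Jaggard, A. D., Lutz, N., Schapira, M. and Wright, R. N. (2014). Self-stabilizing uncoupled dynamics. *SAGT*; arXiv:1403.5791.

Johnston, T., Savery, M., Scott, A. and Tarbush, B. (2023). Game connectivity and adaptive dynamics. arXiv preprint.

Johnston, T., Savery, M., Scott, A. and Tarbush, B. (2026). Game connectivity and adaptive dynamics in many-action games. arXiv:2601.05965.

Kauffman, S. A. (1969). Metabolic stability and epigenesis in randomly constructed genetic nets. *Journal of Theoretical Biology* 22.

Montanari, A. (2008). Estimating random variables from random sparse observations. *European Transactions on Telecommunications* 19.

Mossel, E. (2020). Gaussian bounds for noise correlation of resilient functions. *Israel Journal of Mathematics* 235; arXiv:1704.04745.

Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. *Annals of Mathematics* 171.

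O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge University Press.

Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA*.

Rinott, Y. and Scarsini, M. (2000). On the number of pure strategy Nash equilibria in random games. *Games and Economic Behavior* 33.

Sellke, T. (1983). On the asymptotic distribution of the size of a stochastic epidemic. *Journal of Applied Probability* 20.

Yongacoglu, B., Hickey, G., Arslan, G., Pavel, L. and Yüksel, S. (2024). Satisficing paths to equilibrium, generalized weakly acyclic games, and learning. arXiv:2403.18086.
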